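\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essosc}{ess\,osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the single-point Reshetnyak's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the single-value Reshetnyak's theorem of Kangasniemi and Onninen. One truncation lemma yields both the continuity of the map and the positivity of its degree, and one Caccioppoli inequality shows that the preimage of the quasiregular value misses almost every sphere. Counting degrees then gives the theorem. The proof uses no capacities, no H\"older or higher integrability estimates for the map, and no Lusin (N) property. It also covers the recent extension to values of finite distortion.
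\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$, $n \geq 2$, be a domain. A map $f \in W^{1,n}_\loc(\Omega, \R^n)$ is \emph{$K$-quasiregular} if $\abs{Df}^n \leq K J_f$ almost everywhere (a.e.), where $\abs{Df}$ is the operator norm and $J_f = \det Df$. Reshetnyak proved that such a map is continuous, and that it is discrete, open and sense-preserving unless it is constant \cite{Re}. Building on an inequality of Astala, Iwaniec and Martin \cite[Section 8.5]{AIM}, Kangasniemi and Onninen \cite{KO} found a condition which gives these conclusions at one value.

\begin{defn}
Let $y_0 \in \R^n$, $K \geq 1$, and $\Sigma \in L^p_\loc(\Omega)$ for some $p > 1$. A map $f \in W^{1,n}_\loc(\Omega, \R^n)$ has a \emph{$(K, \Sigma)$-quasiregular value at $y_0$} if
\begin{equation}\label{eq:qrvalue}
	\abs{Df}^n \leq K J_f + \Sigma \abs{f - y_0}^n \quad \text{a.e.\ in } \Omega.
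\end{equation}
\end{defn}

The purpose of this paper is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.2]{KO}}]\label{thm:main}
Suppose that $f \in W^{1,n}_\loc(\Omega, \R^n)$ has a $(K, \Sigma)$-quasiregular value at $y_0$. Then $f$ has a continuous representative. For this representative, either $f \equiv y_0$ or all of the following hold:
\begin{itemize}
	\item the set $f^{-1}\{y_0\}$ is discrete;
	\item $i(x_0, f) > 0$ for each $x_0 \in f^{-1}\{y_0\}$, where $i$ is the local index;
	\item $y_0 \in \intr f(V)$ for each neighborhood $V \subset \Omega$ of a point of $f^{-1}\{y_0\}$.
\end{itemize}
\end{thm}

Taking $\Sigma \equiv 0$ and varying $y_0$ recovers Reshetnyak's theorem, which we do not use.

\subsection{Earlier proofs}
The proof in \cite{KO} takes continuity from \cite{KO-het}. It then shows that $f^{-1}\{y_0\}$ is totally disconnected, by means of a capacity argument and an estimate for $\log\log\abs{f - y_0}^{-1}$ modeled on that of Onninen and Zhong \cite{OZ}. Next it studies the degree on small components of $f^{-1}\B^n(y_0, r)$. Negative degree is excluded first. Degree zero is excluded afterwards, by proving that $\abs{Df}/\abs{f - y_0} \in L^n$ and then, with several lemmas from \cite{KO-het}, that $\log\abs{f - y_0}$ is H\"older continuous. D.~Zhong \cite{Zh} follows this outline on generalized manifolds.

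The closest work to ours is that of Kangasniemi, Onninen and Zhu \cite{KOZ}, who allow $K$ to be unbounded. They retain the same outline, with a Hausdorff dimension bound for $f^{-1}\{y_0\}$, and they also prove and use the Lusin (N) property. However, they obtain the continuity of $\log\abs{f - y_0}$ from a variant of an $L^\infty$-estimate in \cite{KO-cont}. Thus the idea of treating both $f$ and its logarithm by an $L^\infty$-estimate is already present in \cite{KOZ}.

\subsection{The simplifications}
Our argument departs from this outline in two places.

First, let $U$ be \emph{any} open set compactly contained in $\Omega$ with $y_0 \notin f(\partial U)$. If $\deg(f, y_0, U) \leq 0$, then the degree formula bounds the energy of $\log\abs{f - y_0}$ between any two low levels by the integral of $\Sigma$ between those levels. This is precisely the input for the truncation method of De Giorgi and Stampacchia, which then shows that $f$ omits $y_0$ in $U$. Negative and zero degree are handled together, $U$ need not be small, and nothing has to be known about $f^{-1}\{y_0\}$ or the integrability of the logarithm. In particular, components of preimages never appear.

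Second, it remains only to find small balls whose boundaries miss $f^{-1}\{y_0\}$. Truncations of the powers $\abs{f - y_0}^\delta$ stay locally bounded in $W^{1,n}$ as $\delta \to 0$. Their limit takes only the values $0$ and $1$ and is continuous on almost every sphere, which gives the required balls. This replaces the capacity and dimension estimates.

The other ingredients are known. Lemma~\ref{lem:truncation} is a form of Stampacchia's lemma \cite{St}. The continuity proof is the almost weak monotonicity argument of \cite{KO-cont}, which has its roots in \cite{VG, Ma}. Caccioppoli inequalities with radial weights in the target are used to study fibers in \cite{MV, OZ}, and deducing discreteness by counting degrees goes back to Titus and Young \cite{TY}.

\subsection{Structure of this paper}
Section~\ref{sec:continuity} contains the truncation lemma and the continuity of $f$. The spheres are found in Section~\ref{sec:spheres}, the degree is shown to be positive in Section~\ref{sec:degree}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:variable}, which is not needed for Theorem~\ref{thm:main}, treats unbounded $K$.

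Throughout, $f$ is as in Theorem~\ref{thm:main}. After a translation we have $y_0 = 0$, and after replacing $\Sigma$ by $\abs{\Sigma}$ we have $\Sigma \geq 0$. We write $\abs{E}$ for the Lebesgue measure of a set $E$. When a center $x_0 \in \Omega$ is fixed, we put $B_r = \B^n(x_0, r)$ and $S_r = \partial B_r$, always with $0 < r < \dist(x_0, \R^n \setminus \Omega)$.

\section{Truncations and continuity}\label{sec:continuity}

Besides the Sobolev inequalities and the usual calculus rules, we use two textbook facts about Sobolev maps; see e.g.\ \cite{IM, HK}. The first is Stokes' theorem for the Jacobian: if $U$ is bounded and open, and if one coordinate of $h \in W^{1,n}(U, \R^n)$ lies in $W^{1,n}_0(U)$, then
\begin{equation}\label{eq:stokes}
	\int_U J_h = 0.
\end{equation}
The second is Morrey's inequality on spheres: if $v \in W^{1,n}_\loc(\Omega)$ and $x_0 \in \Omega$, then for a.e.\ $r$ the trace of $v$ on $S_r$ has a continuous representative, and
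\begin{equation}\label{eq:morrey}
	\abs{v(x) - v(x')}^n \leq C(n) \abs{x - x'} \int_{S_r} \abs{\nabla v}^n \quad \text{for all } x, x' \in S_r.
\end{equation}

For a function $u$ with values in $[0, \infty]$ and for $0 \leq s < t < \infty$, we write
\[
	u_{s,t} = \min(u, t) - \min(u, s).
\]
The next lemma makes no integrability assumption on $u$ itself.

\begin{lemma}\label{lem:truncation}
Let $U \subset \R^n$ be bounded and open, let $0 \leq \sigma \in L^q(U)$ with $1 < q < \infty$, and let $u \colon U \to [0, \infty]$. Suppose that for all $0 \leq s < t < \infty$ we have $u_{s,t} \in W^{1,n}_0(U)$ and
\begin{equation}\label{eq:band}
	\int_U \abs{\nabla u_{s,t}}^n \leq \int_{\{s < u < t\}} \sigma.
\end{equation}
Then $u \leq C(n, q) \norm{\sigma}_{L^q(U)}^{1/n} \abs{U}^\gamma$ a.e.\ in $U$, where $\gamma = (1 - 1/q)/n$.
\end{lemma}
\begin{proof}
Let $\mu(t) = \abs{\{u > t\}}$. The function $u_{s,t}$ equals $t - s$ on $\{u > t\}$, and its gradient vanishes a.e.\ outside $\{u > s\}$. The Sobolev inequality for $W^{1,1}_0(U)$, H\"older's inequality and \eqref{eq:band} therefore give
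\begin{equation}\label{eq:decay}
\begin{split}
	(t - s) \mu(t)^{1 - \frac1n}
	&\leq C(n) \int_U \abs{\nabla u_{s,t}} \\
	&\leq C(n) \mu(s)^{1 - \frac1n} \Bigl( \int_{\{u > s\}} \sigma \Bigr)^{\frac1n}
	\leq A \mu(s)^{1 - \frac1n + \gamma}
\end{split}
\end{equation}
for any fixed $A > C(n) \norm{\sigma}_{L^q(U)}^{1/n}$. Put $a_k = 2^{-k} \abs{U}$, $t_0 = 0$ and $t_{k+1} = t_k + 2 A a_k^\gamma$. If $\mu(t_k) \leq a_k$, then \eqref{eq:decay} gives $\mu(t_{k+1})^{1 - 1/n} \leq a_k^{1 - 1/n}/2$, and so $\mu(t_{k+1}) \leq a_{k+1}$. By induction $\mu(t_k) \to 0$. Hence $u \leq \lim_k t_k = 2A\abs{U}^\gamma/(1 - 2^{-\gamma})$ a.e.
\end{proof}

We first apply this to the coordinates of $f$.

\begin{lemma}\label{lem:continuity}
The map $f$ has a continuous representative.
\end{lemma}
\begin{proof}
Fix $q \in (1, p)$. By the Sobolev embedding, $\abs{f}$ is locally integrable to every finite power, so $\sigma = \Sigma\abs{f}^n \in L^q_\loc(\Omega)$. Fix $x_0 \in \Omega$, an index $i$, and a radius $r$ for which \eqref{eq:morrey} holds with $v = f_i$. Let $u$ be either of the functions
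\[
	\bigl(f_i - \max_{S_r} f_i\bigr)^+, \qquad \bigl(\min_{S_r} f_i - f_i\bigr)^+.
\]
Then $u$ has zero trace on $S_r$, so $u_{s,t} \in W^{1,n}_0(B_r)$. Replacing the coordinate $f_i$ of $f$ by $u_{s,t}$ gives a map whose Jacobian is $\pm J_f$ on $E = B_r \cap \{s < u < t\}$ and zero a.e.\ elsewhere in $B_r$. Hence $\int_E J_f = 0$ by \eqref{eq:stokes}, and \eqref{eq:qrvalue} yields
\[
	\int_{B_r} \abs{\nabla u_{s,t}}^n \leq \int_E \abs{Df}^n \leq \int_E \sigma.
\]
By Lemma~\ref{lem:truncation} and \eqref{eq:morrey}, we conclude that for a.e.\ $r$,
\[
	\essosc_{B_r} f_i \leq C(n) \Bigl( r \int_{S_r} \abs{Df}^n \Bigr)^{\frac1n} + C(n, q) \norm{\sigma}_{L^q(B_r)}^{1/n} r^{n\gamma}.
\]
The function $r \mapsto \int_{S_r} \abs{Df}^n$ is integrable near $0$ and $1/r$ is not, so the right side tends to zero along a sequence of such radii $r \to 0$. Thus $\essosc_{B_r} f_i \to 0$ as $r \to 0$, at every $x_0 \in \Omega$. The averages of $f$ over $B_r$ therefore converge at every $x_0$, and their limit is a continuous representative.
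\end{proof}

From now on $f$ is continuous, and $Z = f^{-1}\{0\}$.

\section{Spheres avoiding the preimage}\label{sec:spheres}

Let $h \in W^{1,n}_\loc(\Omega, \R^n)$ and $0 \leq \eta \in C^\infty_0(\Omega)$. Applying \eqref{eq:stokes} to the map $(\eta^n h_1, h_2, \dots, h_n)$ gives the Caccioppoli inequality
\begin{equation}\label{eq:caccioppoli}
	\int_\Omega \eta^n J_h \leq n \int_\Omega \eta^{n-1} \abs{\nabla \eta} \abs{h} \abs{Dh}^{n-1}.
\end{equation}
We use it for a radial stretching of $f$.

\begin{lemma}\label{lem:spheres}
If $f \not\equiv 0$ and $x_0 \in \Omega$, then $Z \cap S_r = \emptyset$ for a.e.\ $r$.
\end{lemma}
\begin{proof}
For $\delta \in (0, 1)$, define
\[
	\rho = \max(\abs{f}, \delta^{1/\delta}), \qquad
	v_\delta = \rho^\delta, \qquad
	h = \rho^{\delta - 1} f, \qquad
	G = \rho^{\delta - 1} \abs{Df}.
\]
Then $v_\delta$ and $h$ are continuous and in $W^{1,n}_\loc$, with $\abs{h} \leq v_\delta \leq 1 + \abs{f}$ and $\abs{\nabla v_\delta} \leq \delta G$. Moreover, $Dh = \rho^{\delta - 1} P \, Df$ a.e., where $P = I$ on $\{\abs{f} \leq \delta^{1/\delta}\}$ and $P = I - (1 - \delta) f f^T/\abs{f}^2$ elsewhere. In both cases $\abs{P} = 1$ and $\delta \leq \det P \leq 1$. Hence $\abs{Dh} \leq G$, and multiplying \eqref{eq:qrvalue} by $\rho^{n(\delta - 1)} \det P$ gives
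\begin{equation}\label{eq:stretched}
	\delta G^n \leq K J_h + \Sigma \abs{h}^n.
\end{equation}
Let $0 \leq \eta \in C^\infty_0(\Omega)$ and $X = \norm{\eta \delta G}_{L^n} < \infty$. We multiply \eqref{eq:stretched} by $\delta^{n-1} \eta^n$, integrate, and use \eqref{eq:caccioppoli} and H\"older's inequality. The result is
\begin{equation}\label{eq:energy}
	X^n \leq n K \norm{(1 + \abs{f}) \nabla \eta}_{L^n} X^{n-1} + \int_\Omega \eta^n \Sigma (1 + \abs{f})^n.
\end{equation}
So $X$ is bounded independently of $\delta$, and the family $(v_\delta)$ is bounded in $W^{1,n}_\loc(\Omega)$.

As $\delta \to 0$, the functions $v_\delta = \max(\abs{f}^\delta, \delta)$ converge at \emph{every} point to the characteristic function $\chi$ of $\Omega \setminus Z$. By weak compactness, $\chi \in W^{1,n}_\loc(\Omega)$. Since $\chi$ takes at most two values, $\nabla \chi = 0$ a.e., and so $\chi$ is a.e.\ constant on the domain $\Omega$. As $\Omega \setminus Z$ is open and non-empty, it follows that $\abs{Z} = 0$.

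By the theorems of Fubini and Fatou, a.e.\ $r$ has the following properties: $S_r \not\subset Z$, the inequality \eqref{eq:morrey} holds for all $v_{1/j}$ with $j = 2, 3, \dots$, and
\[
	L = \liminf_{j \to \infty} \int_{S_r} \abs{\nabla v_{1/j}}^n < \infty.
\]
For such $r$, passing to the limit in \eqref{eq:morrey} gives $\abs{\chi(x) - \chi(x')}^n \leq C(n) L \abs{x - x'}$ for all $x, x' \in S_r$. Thus $\chi$ is continuous on the connected set $S_r$, and hence constant there. Since $S_r \not\subset Z$, the constant is $1$.
\end{proof}

\section{Positivity of the degree}\label{sec:degree}

\subsection{Degree theory}
Call a non-empty open set $U$ \emph{admissible} if $\overline{U}$ is a compact subset of $\Omega$ and $Z \cap \partial U = \emptyset$. For such $U$ the Brouwer degree $\deg(f, 0, U)$ is a well-defined integer. With $m = \min_{\partial U} \abs{f} > 0$, it has the following standard properties; see e.g.\ \cite{FG}.
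\begin{enumerate}
	\item[(D1)] If $\deg(f, 0, U) \neq 0$, then $\B^n(0, m) \subset f(U)$.
	\item[(D2)] If $U_0, \dots, U_N \subset U$ are disjoint admissible sets which cover $Z \cap U$, then $\deg(f, 0, U) = \sum_j \deg(f, 0, U_j)$.
	\item[(D3)] If $\psi$ is continuous and compactly supported in $\B^n(0, m)$, then
	\[
		\int_U (\psi \circ f) J_f = \deg(f, 0, U) \int_{\R^n} \psi.
	\]
\end{enumerate}
For smooth maps, (D3) is the classical integral formula for the degree. It passes to $f$ because the mollifications of $f$ converge to $f$ both uniformly on $\overline{U}$ and in $W^{1,n}(U, \R^n)$. For $0 < a < b < m$, let $\psi$ increase pointwise to the function which is $\abs{y}^{-n}$ for $a < \abs{y} < b$ and zero elsewhere. By dominated convergence,
\begin{equation}\label{eq:degree}
	\int_{U \cap \{a < \abs{f} < b\}} \frac{J_f}{\abs{f}^n} = \deg(f, 0, U) \int_{\{a < \abs{y} < b\}} \frac{dy}{\abs{y}^n}.
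\end{equation}
Finally, if $x_0$ is an isolated point of $Z$, then the \emph{local index} $i(x_0, f)$ is $\deg(f, 0, U)$ for any admissible $U$ with $Z \cap U = \{x_0\}$.

\subsection{Non-positive values}
We now apply the truncation lemma to the logarithm of $\abs{f}$.

\begin{lemma}\label{lem:positive}
If $U$ is admissible and $Z \cap U \neq \emptyset$, then $\deg(f, 0, U) \geq 1$.
\end{lemma}
\begin{proof}
Suppose that $\deg(f, 0, U) \leq 0$. Fix $0 < R < \min_{\partial U} \abs{f}$, and define $u = \log^+(R/\abs{f})$ on $U$, with $u = \infty$ on $Z \cap U$. Each $u_{s,t}$ is a Lipschitz function of $\abs{f}$ and vanishes near $\partial U$, so $u_{s,t} \in W^{1,n}_0(U)$. Let
\[
	E = \{s < u < t\} = U \cap \{R e^{-t} < \abs{f} < R e^{-s}\}.
\]
By \eqref{eq:qrvalue} and \eqref{eq:degree},
\[
	\int_U \abs{\nabla u_{s,t}}^n
	\leq \int_E \frac{\abs{Df}^n}{\abs{f}^n}
	\leq K \int_E \frac{J_f}{\abs{f}^n} + \int_E \Sigma
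	\leq \int_E \Sigma.
\]
Lemma~\ref{lem:truncation} with $\sigma = \Sigma$ shows that $u$ is essentially bounded. Hence $\abs{f} \geq c > 0$ a.e.\ in $U$, and by continuity everywhere in $U$. This contradicts $Z \cap U \neq \emptyset$.
\end{proof}

\section{The single-value Reshetnyak's theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Continuity was shown in Lemma~\ref{lem:continuity}. Suppose that $f \not\equiv 0$, let $x_0 \in Z$, and let $V$ be a neighborhood of $x_0$. By Lemma~\ref{lem:spheres}, every point of $\Omega$ is the center of arbitrarily small admissible balls. Choose such a ball $B \subset V$ centered at $x_0$. Lemma~\ref{lem:positive} gives $\deg(f, 0, B) \geq 1$, so $0 \in \intr f(V)$ by (D1).

Next, let $x_1, \dots, x_N$ be distinct points of $Z \cap B$. Choose admissible balls $U_1, \dots, U_N$ centered at these points, with disjoint closures contained in $B$. The set $U_0 = B \setminus \bigcup_{j=1}^N \overline{U_j}$ is also admissible. Its degree is positive by Lemma~\ref{lem:positive} if it meets $Z$, and zero by (D1) if it does not. Hence (D2) and Lemma~\ref{lem:positive} yield
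\[
	\deg(f, 0, B) = \sum_{j=0}^N \deg(f, 0, U_j) \geq N.
\]
Thus $Z \cap B$ is finite, and $Z$ is discrete. We may now shrink $B$ so that $Z \cap B = \{x_0\}$, and then $i(x_0, f) = \deg(f, 0, B) \geq 1$.
\end{proof}

\section{Values of finite distortion}\label{sec:variable}

A change of exponents gives the more general result of Kangasniemi, Onninen and Zhu.

\begin{thm}[{\cite[Theorem 1.2]{KOZ}}]
Let $f \in W^{1,n}_\loc(\Omega, \R^n)$ satisfy \eqref{eq:qrvalue} with measurable functions $K \geq 1$ and $\Sigma \geq 0$. Suppose that $K \in L^\alpha_\loc(\Omega)$ and $\Sigma/K \in L^\beta_\loc(\Omega)$, where $\alpha, \beta \in [1, \infty]$, $\alpha > n - 1$ and $1/\alpha + 1/\beta < 1$. Then the conclusions of Theorem~\ref{thm:main} hold.
\end{thm}
\begin{proof}
We may assume that $y_0 = 0$ and that $\alpha, \beta$ are finite. We divide \eqref{eq:qrvalue} by $K$ before integrating it, and make two changes.

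First, Lemma~\ref{lem:truncation} remains valid with $\abs{\nabla u_{s,t}}^n/K$ on the left of \eqref{eq:band}, provided that $K \in L^\alpha(U)$ and $1/\alpha + 1/q < 1$. Indeed, H\"older's inequality gives
\[
	\int_U \abs{\nabla u_{s,t}} \leq \Bigl( \int_U \frac{\abs{\nabla u_{s,t}}^n}{K} \Bigr)^{\frac1n} \norm{K}_{L^\alpha(U)}^{1/n} \, \mu(s)^{1 - \frac1n - \frac{1}{n\alpha}}.
\]
So the first and last terms of \eqref{eq:decay} satisfy the same inequality, with $\gamma = (1 - 1/\alpha - 1/q)/n > 0$ and an extra factor $\norm{K}_{L^\alpha(U)}^{1/n}$ in $A$. Lemma~\ref{lem:continuity} now follows with $\sigma = \abs{f}^n \Sigma/K$ and $q < \beta$ close to $\beta$, and Lemma~\ref{lem:positive} follows with $\sigma = \Sigma/K$ and $q = \beta$.

Second, in Lemma~\ref{lem:spheres} we divide \eqref{eq:stretched} by $K$ and put $X = \norm{K^{-1/n} \eta \delta G}_{L^n}$. In place of \eqref{eq:energy} we get
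\[
	X^n \leq n \norm{K^{1 - 1/n} (1 + \abs{f}) \nabla \eta}_{L^n} X^{n-1} + \int_\Omega \eta^n \frac{\Sigma}{K} (1 + \abs{f})^n.
\]
Since $K^{n-1} \in L^1_\loc(\Omega)$, this again bounds $X$ independently of $\delta$. By H\"older's inequality, $(v_\delta)$ is bounded in $W^{1,\ell}_\loc(\Omega)$ with $\ell = n\alpha/(\alpha + 1) > n - 1$. The proof of the lemma is completed as before, using Morrey's inequality in the form $\abs{v(x) - v(x')}^\ell \leq C(n, \ell) \abs{x - x'}^{\ell - n + 1} \int_{S_r} \abs{\nabla v}^\ell$. Section~\ref{sec:proof} applies unchanged.
\end{proof}

\end{document}
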